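\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{remark}[tm]{Remark}
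\numberwithin{equation}{section}

\title[Level structures not containing $-I$]{Counting elliptic curves over number fields with level structures not containing $-I$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruin and Najman \cite{BN} found the growth rate of the number of elliptic curves with a $G$-level structure over a number field~$K$, for a class of groups~$G$ whose modular curve is a weighted projective line. We treat groups $G$ with $-I\notin G$ whose modular curve has genus~$0$ and any number of stacky points. We determine the growth rate for every such $G$ over every sufficiently large~$K$, for every such $G$ of odd level over every~$K$, and under a condition on the degrees of the stacky points. Outside one boundary case we obtain an asymptotic formula. The proof consists mainly of bounding the number of points at which the equation of the universal elliptic curve is far from minimal.
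\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field~$K$. The Galois action on $E[n]$ defines a subgroup of $\GL_2(\Z/n\Z)$ up to conjugacy. If this subgroup can be conjugated into a given group~$G$, then $E$ is said to \emph{admit a $G$-level structure}. How often this happens was determined by Harron and Snowden \cite{HS} for torsion subgroups over~$\Q$, and by Bruin and Najman \cite{BN} for a class of groups $G$ over arbitrary~$K$. Here we study the question for groups not containing $-I$, without assuming that the modular curve is a weighted projective line.

We order curves as in \cite{BN}. If $E$ has invariants $c_4$ and~$c_6$, its \emph{size} is
$$
S_K(E)=\prod_{v\nmid\infty}(\Norm v)^{-\min\{\lfloor v(c_4)/4\rfloor,\lfloor v(c_6)/6\rfloor\}}
\prod_{v\mid\infty}\max\{|c_4|_v^{1/4},|c_6|_v^{1/6}\},
$$
with absolute values normalized so that the product formula holds. Let $N_{G,K}(X)$ be the number of isomorphism classes of curves $E$ that admit a $G$-level structure and have $S_K(E)^{12}\le X$.

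Let $X_G$ be the compactified moduli stack attached to~$G$, and let $K_G$ be the subfield of $\Q(\zeta_n)$ fixed by $\det G$. We always assume $K\supseteq K_G$. By \cite[Theorem~1.1]{BN}, if $X_G\cong\P(w_0,w_1)$, and if either $(w_0,w_1)=(1,1)$ or the reduced degree $e(G)$ of $X_G\to X(1)$ is~$1$, then
$$
N_{G,K}(X)\asymp X^{(w_0+w_1)/(12e(G))}.
$$
When $-I\notin G$, these hypotheses allow at most one point with non-trivial stabilizer.

From now on, suppose that $-I\notin G$ and that $X_G$ has genus~$0$. The coarse space of $X_G\times_\Q K$ is a disjoint union of $[K_G:\Q]$ conics. We call those isomorphic to $\P^1_K$ the \emph{rational components}; if there are none, then $N_{G,K}=0$. Every component has the same numbers of geometric points of the following kinds: $r$ regular cusps, $s_2$ irregular cusps, and $s_3$ elliptic points, the last necessarily of order~$3$. The closed points that are irregular cusps or elliptic points are the \emph{stacky points}. We put
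$$
s=s_2+s_3,\qquad \chi=\frac r2+s-1.
$$
This is a positive integer. If $\chi=1$, the rational components come from $\P(1,1)$, $\P(1,2)$ or $\P(1,3)$ with reduced degree~$1$, as in \cite{BN}. Our main result concerns the remaining values of~$\chi$.

\begin{tm}
\label{thm:intro}
Let $G$ be a subgroup of\/ $\GL_2(\Z/n\Z)$ with $-I\notin G$, such that $X_G$ has genus~$0$ and $\chi\ge2$. Let $K$ be a finite extension of~$K_G$ over which $X_G$ has a rational component. Assume one of the following.
\begin{enumerate}
\item[(i)] All stacky points on the rational components are $K$-rational.
\item[(ii)] The level $n$ is odd.
\item[(iii)] On each rational component, all stacky points have degree at most~$4$, and $r+2k\ge4$, where $k\ge0$ is the largest number of disjoint Galois-stable triples of irregular cusps.
\end{enumerate}
If $X_G$ has no $K$-rational elliptic point, then as $X\to\infty$ we have
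$$
\begin{aligned}
N_{G,K}(X)&\sim c\,X^{1/(6\chi)}&&\text{if }\chi\ge3,\\
N_{G,K}(X)&\asymp X^{1/6}(\log X)^b&&\text{if }\chi=2.
\end{aligned}
$$
If $X_G$ has a $K$-rational elliptic point, then $N_{G,K}(X)\sim c\,X^{1/4}$. Here $c=c(G,K)>0$, and $b$ is the largest number of stacky points on a rational component, closed elliptic points being counted twice.
\end{tm}

Condition (i) puts no restriction on~$G$. It holds for all $K$ containing a fixed number field, which can be taken to be $\Q(\zeta_n)$ if $s_3=0$. Condition (ii) puts no restriction on~$K$. The constant in the first formula is given in Theorem~\ref{thm:final}. We do not know how to dispense with (i)--(iii) altogether; Section~\ref{sec:future} shows that this would require a strong form of the squarefree sieve for $a^8+b^8$.

The theorem of \cite{BN} was sharpened to an asymptotic formula by Bruin and Manterola Ayala \cite{BMA} and by Phillips \cite{Phillips}. For $-I\notin G$, the modular curves covered by \cite{Phillips} are those with $s=0$ or $\chi=1$. If $s=0$, then $\chi=e(G)$ and our exponent is theirs.

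Cullinan, Kenney and Voight \cite{CKV} obtained an asymptotic formula over~$\Q$ when there are no elliptic points and no irregular cusps, and they asked for an extension to all groups of genus~$0$. Theorem~\ref{thm:intro} is a step in that direction; it includes modular curves with twelve stacky points.

Groups containing $-I$ behave differently, because their level structures are preserved by quadratic twists, and we do not consider them. For these see \cite{Phillips}, the work of Molnar and Voight \cite{MV} and Molnar \cite{Molnar}, and the account of $X_0(N)$ given by Darda and Han \cite{DH}.

Nasserden and Xiao \cite{NX} found the order of magnitude of the number of points of bounded height on $\P^1_\Q$ with three rational points of order~$2$. They alternate between lattices and conics, as Le Boudec \cite{LB} had done for a related threefold, and we use the same alternation. The order of magnitude of \cite{NX} reappears in our boundary case $\chi=2$. The main content of this paper is the case $\chi\ge3$, where the number of stacky points is not bounded by three.

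\begin{remark}
The other ideas we borrow are the following. Lemma~\ref{lemma:conic} is a version over number fields of a bound for conics due to Browning and Heath-Brown \cite{BHB}. Lemma~\ref{lemma:genus-one} uses the repulsion argument of Helfgott \cite{Helfgott} and Helfgott--Venkatesh \cite{HV}. The logarithmic saving in Theorem~\ref{thm:tail}(c) is modelled on the work of Hooley \cite{Hooley} and Greaves \cite{Greaves} on power-free values.
\end{remark}

\begin{remark}
The term $cX^{1/4}$ comes from curves with $j=0$. That part of Theorem~\ref{thm:intro} holds without any of the conditions (i)--(iii).
\end{remark}

\section{The size function in the universal family}

Until Section~\ref{sec:modular} we fix a rational component $C=\P^1_K$, with coordinates in which $(1:0)$ is not stacky. For a stacky point~$P$, let $F_P\in K[x_0,x_1]$ be the form defining~$P$ that is monic in~$x_0$. Put $e_P=2$ if $P$ is a cusp and $e_P=3$ if $P$ is elliptic. Implied constants may depend on $G$, $K$, the choices made in this section, and~$\eps$.

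\begin{lemma}
\label{lemma:family}
There are binary forms $f_4$, $f_6$ over~$K$ of degrees $4\chi$, $6\chi$ with the following properties. If $t=(a:b)\in C(K)$ is neither a cusp nor elliptic, then the corresponding curve $E_t$ has invariants $f_4(a,b)$ and $f_6(a,b)$. Moreover,
$$
f_4=g_4\prod_P F_P^{e_P},\qquad f_6=g_6\prod_P F_P^{e_P+1},
$$
where $g_4$, $g_6$ and $\prod_PF_P$ are pairwise coprime. The degree $d$ of~$j$ on~$C$ satisfies
\begin{equation}
\label{eq:degree}
d=6(r+s_2-2)+4s_3=12\chi-6s_2-8s_3.
\end{equation}
\end{lemma}

\begin{proof}
Since $-I\notin G$, there is a universal curve over the complement of the cusps and elliptic points. Its minimal Weierstrass model over~$C$ is given by forms of degrees $4\chi'$ and $6\chi'$ for some integer~$\chi'$. Over~$\C$ this is an elliptic modular surface. Its singular fibres have type $\mathrm I_w$ at regular cusps of width~$w$, type $\mathrm I_w^*$ at irregular cusps of width~$w$, and type $\mathrm{IV}^*$ at elliptic points \cite[\S4]{Shioda}. Kodaira's table gives the stated orders of vanishing and shows that $12\chi'=d+6s_2+8s_3$. The first equality in \eqref{eq:degree} is the genus formula, and it implies $\chi'=\chi$.
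\end{proof}

Let $\|\ \|_v$ denote the maximum norm, and let $H(a:b)=\prod_v\|(a,b)\|_v$. For each place~$v$ we define a continuous function $\phi_v\colon C(K_v)\to\R_{\ge0}$ as follows. Write $t=(a:b)$ with $\|(a,b)\|_v=1$, and let $\phi_v(t)$ be the factor at~$v$ in the definition of~$S_K$, evaluated at $(f_4(a,b),f_6(a,b))$. It vanishes exactly at the stacky points.

\begin{definition}
For a non-stacky point $t\in C(K)$, the \emph{defect} and the \emph{size} of~$t$ are
$$
D(t)=\prod_v\phi_v(t)^{-1},\qquad S(t)=H(t)^\chi/D(t).
$$
We write $N_C(Y)$ for the number of such $t$ with $S(t)\le Y$.
\end{definition}

If $t$ is not a cusp, then $S(t)=S_K(E_t)$. In what follows, $t$ always denotes a non-stacky point of $C(K)$ unless we say otherwise.

Fix a finite set $\Sigma$ of places containing the Archimedean places and the divisors of~$6$, and let $R$ be the ring of $\Sigma$-integers. We take $\Sigma$ so large that $R$ is a principal ideal domain, the forms $g_4$, $g_6$, $F_P$ have coefficients in~$R$, and the discriminant of $\prod_PF_P$ and the pairwise resultants of $g_4$, $g_6$, $\prod_PF_P$ are units.

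The places in~$\Sigma$ also make unbounded contributions to the defect. The following device lets us treat all places alike.

\begin{definition}
Put $q_v=\Norm v$ for $v\notin\Sigma$ and $q_v=2$ for $v\in\Sigma$. A \emph{modulus} is a finite formal product $\fq=\prod_vv^{k_v}$ with integers $k_v\ge0$, and its norm is $\Norm\fq=\prod_vq_v^{k_v}$. For $t=(a:b)$ we put
$$
\delta_v(t,P)=\frac{|F_P(a,b)|_v}{\|(a,b)\|_v^{\deg P}},
$$
and we let $\fn_P(t)$ be the modulus with exponents $\max\{0,\lfloor-\log\delta_v(t,P)/\log q_v\rfloor\}$. We factor it as
$$
\fn_P(t)=\fu_{P,1}\,\fu_{P,2}^2\,\fu_{P,3}^3,
$$
where $\fu_{P,1}$ is squarefree and $\fu_{P,3}=1$ if $e_P=2$, and $\fu_{P,1}\fu_{P,2}$ is squarefree if $e_P=3$.
\end{definition}

\begin{lemma}
\label{lemma:defect}
We have
$$
\Norm\fn_P(t)\asymp H(t)^{\deg P},\qquad
D(t)\asymp\prod_P\Norm(\fu_{P,2}\fu_{P,3}^2),\qquad
S(t)\gg H(t)^{d/12}.
$$
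\end{lemma}

\begin{proof}
The first estimate is the product formula. Let $v\notin\Sigma$. Then $v$ divides at most one $\fn_P(t)$. If it divides none, then $\phi_v(t)=1$. If it occurs in $\fn_P(t)$ with exponent~$m$, then Lemma~\ref{lemma:family} gives $\phi_v(t)=q_v^{-\lfloor m(1-1/e_P)\rfloor}$, and $\lfloor m(1-1/e_P)\rfloor$ is the exponent of~$v$ in $\fu_{P,2}\fu_{P,3}^2$. For $v\in\Sigma$, compactness gives $\phi_v(t)\asymp\prod_P\delta_v(t,P)^{1-1/e_P}$. This proves the second estimate. It implies $D(t)\ll H(t)^{s_2/2+2s_3/3}$, and the third follows from \eqref{eq:degree}.
\end{proof}

For a set $B$ of stacky points, we write $\deg B$ for the sum of their degrees and $\fn_B=\prod_{P\in B}\fn_P$. We let $\omega(\fq)$ be the number of places outside~$\Sigma$ dividing~$\fq$, and we put
$$
\rho_B(\fq)=\prod_{v\mid\fq,\ v\notin\Sigma}\#B(K_v).
$$
This function is submultiplicative and is $O((\Norm\fq)^\eps)$. Comparison with the ideals of the residue field of a single point~$P$ gives
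\begin{equation}
\label{eq:mean}
\sum_{\Norm\fq\le U}\rho_P(\fq)\ll U,\qquad
\sum_{\Norm\fq\le U}\rho_P(\fq)2^{\omega(\fq)}\ll U\log2U.
\end{equation}

\section{Some results on points with prescribed divisors}

We prove three upper bounds. They come from the spacing of rational points on~$C$, on conics covering~$C$, and on curves of genus~$1$ covering~$C$. Fix an Archimedean place~$v_0$.

\begin{lemma}
\label{lemma:lattice}
Let a modulus $\fq_P$ be given for each stacky point~$P$, and let $\fq=\prod_P\fq_P$. The number of~$t$ with $H(t)\le T$ and $\fq_P\mid\fn_P(t)$ for all~$P$ is
$$
\ll\Bigl(1+\frac{T^2}{\Norm\fq}\Bigr)\prod_P\rho_P(\fq_P).
$$
\end{lemma}

\begin{proof}
For $t=(a:b)$ and $t'=(a':b')$, put
$$
\delta_v(t,t')=\frac{|ab'-a'b|_v}{\|(a,b)\|_v\|(a',b')\|_v}.
$$
Distinct points of height at most~$T$ satisfy $\prod_v\delta_v(t,t')\ge T^{-2}$.

Write $\fq=\prod_v v^{k_v}$. If $v\notin\Sigma$ divides~$\fq_P$, then $t$ is congruent modulo $v^{k_v}$ to a point of $P(K_v)$. If $v\in\Sigma$, then $t$ lies in one of $O(1)$ sets of $\delta_v$-diameter $O(2^{-k_v})$. The points therefore fall into $O(\prod_P\rho_P(\fq_P))$ classes, within each of which $\prod_v\delta_v(t,t')\ll1/\Norm\fq$.

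Whether $v_0$ is real or complex, a set of $\delta_{v_0}$-diameter~$\delta$ can be cut into $O(M)$ sets of diameter at most $\delta/M$. Take $M$ to be a large constant times $1+T^2/\Norm\fq$. Then each piece of each class contains at most one point.
\end{proof}

Let $L$ be an \'etale cubic $K$-algebra, and write $\lambda_1,\lambda_2,\lambda_3$ for the images in $\bar K$ of $\lambda\in L$. Extend each $|\ |_v$ to~$\bar K$, and put $H(\lambda)=\prod_v\max_i|\lambda_i|_v$. Given $\gamma\in L^\times$, fix square roots $\sqrt{\gamma_i}$ and attach to $\sigma\in L$ the vector $x=(\sqrt{\gamma_i}\,\sigma_i)_i$. Then $x\cdot x'=\Tr(\gamma\sigma\sigma')$. We consider the conic defined by the quadratic form $Q(\sigma)=x\cdot x$.

For a fixed place~$v$, there are only finitely many possibilities, up to isomorphism, for $L\otimes K_v$ equipped with $Q$ and the norm $\|x\|_v$. Hence, if the conic has a $K_v$-point, it has a quadratic parametrization $w\mapsto\sigma_v(w)$ by $w\in K_v^2$ with
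\begin{equation}
\label{eq:param}
\|x(w)\|_v\asymp\|w\|_v^2,\qquad |x(w)\cdot x(w')|_v\asymp|\det(w,w')|_v^2,
\end{equation}
where the constants depend only on~$K_v$.

Now let $v\notin\Sigma$, and let $x$ be a point of the conic at which one coordinate, say~$x_1$, satisfies $|x_1|_v<\|x\|_v$. Put $y_\pm=x_2\pm\sqrt{-1}\,x_3$. Since $y_+y_-=-x_1^2$, one of $|y_\pm|_v$ equals $\|x\|_v$ and the other equals $|x_1|_v^2/\|x\|_v$. We call the sign of the smaller one the \emph{branch} of~$x$ at~$v$.

\begin{lemma}
\label{lemma:conic}
Let $\fu=\prod_v v^{k_v}$ be a modulus prime to~$\Sigma$. For each $v\mid\fu$, prescribe an index $i(v)$ and a branch. Consider the elements $\lambda=\gamma\sigma^2\in L^\times$ with $\Tr\lambda=0$ and $H(\lambda)\le T$ such that, for each $v\mid\fu$, we have $|\lambda_{i(v)}|_v\le q_v^{-k_v}\max_i|\lambda_i|_v$ and $x$ has the prescribed branch. Up to scalars, their number is
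$$
\ll1+(T/\Norm\fu)^{1/2},
$$
with an implied constant depending only on~$K$.
\end{lemma}

\begin{proof}
If $\lambda$ and $\lambda'$ are not proportional, then $x$ and $x'$ are distinct points of a smooth conic, so $x\cdot x'\in K^\times$. The numbers $\beta_v=|x\cdot x'|_v/(\|x\|_v\|x'\|_v)$ therefore satisfy $\prod_v\beta_v\ge1/T$. They are at most~$1$ at finite places and bounded at infinite places. For $v\mid\fu$, say with $i(v)=1$, the identity
$$
x\cdot x'=x_1x_1'+\tfrac12(y_+y_-'+y_-y_+')
$$
gives $\beta_v\le q_v^{-k_v}$. By \eqref{eq:param}, we can cut the conic over $K_{v_0}$ into $O(M)$ pieces on which $\beta_{v_0}\ll M^{-2}$. If $M$ is a large constant times $1+(T/\Norm\fu)^{1/2}$, each piece contains at most one of the elements up to scalars.
\end{proof}

\begin{corollary}
\label{cor:conic}
Let $\deg B=3$, and let $\fu$ be a modulus prime to~$\Sigma$. The number of~$t$ with $H(t)\le T$ for which $\fn_B(t)$ is, outside~$\Sigma$, the product of~$\fu$ and a square is
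$$
\ll\rho_B(\fu)2^{\omega(\fu)}\bigl(1+(T/\Norm\fu)^{1/2}\bigr).
$$
\end{corollary}

\begin{proof}
Let $f(\theta)=\prod_{P\in B}F_P(\theta,1)$ and $L=K[\theta]/(f)$. Write $t=(a:b)$ with $a,b$ coprime in~$R$, and put $\lambda(t)=(a-\theta b)/f'(\theta)$. This identifies $C$ with the projective line of elements of trace~$0$ in~$L$, and $H(\lambda(t))\asymp H(t)$.

At $v\notin\Sigma$, at most one $\lambda_i(t)$ is a non-unit. Its valuation is the exponent of~$v$ in $\fn_B(t)$, and its index corresponds to a point of $B(K_v)$. There are $\rho_B(\fu)$ ways to prescribe these indices for $v\mid\fu$. Each choice fixes the valuations of $\lambda(t)$ modulo~$2$ at all primes of~$L$ outside~$\Sigma$, and so leaves $O(1)$ classes $\gamma$ modulo squares. There are $2^{\omega(\fu)}$ choices of branches, and Lemma~\ref{lemma:conic} applies to each.
\end{proof}

\begin{lemma}
\label{lemma:genus-one}
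Suppose that $e=2$ and $\deg B=4$, or that $e=3$ and $\deg B\in\{3,4\}$. The number of~$t$ with $H(t)\le T$ for which $\fn_B(t)$ is, outside~$\Sigma$, the product of a given modulus~$\fu$ and an $e$-th power is $O(T^\eps)$, uniformly in~$\fu$.
\end{lemma}

\begin{proof}
We may assume that $T$ is large and $\omega(\fu)\ll\log T/\log\log T$. Let $K'$ be a fixed number field that splits~$B$ and contains a primitive $e$-th root of unity~$\zeta$. Let $\ell_i$ be the linear factors of the $F_P$ with $P\in B$. Put
$$
(x,g)=\Bigl(\frac{\ell_1}{\ell_4},\frac{\ell_1\ell_2\ell_3}{\ell_4^3}\Bigr)\text{ if }e=2,\qquad
(x,g)=\Bigl(\frac{\ell_1}{\ell_3},\frac{\ell_1\ell_2}{\ell_3^2}\Bigr)\text{ if }e=3.
$$
Then $g$ is a separable polynomial in~$x$ of degree $5-e$. Thus $A\colon y^e=g(x)$ is an elliptic curve with origin at infinity, on which $\zeta$ acts by $y\mapsto\zeta y$.

The valuations of $g(t)$ are divisible by~$e$ away from $\Sigma$ and~$\fu$. Hence $g(t)$ lies in one of $O(T^\eps)$ classes modulo $e$-th powers in~$K'$; fix one, represented by~$\gamma$. Each $t$ then gives a $K'$-point on the twist $A_\gamma\colon\gamma y^e=g(x)$. This twist has $O(1+\omega(\fu))$ bad primes. The kernel of its endomorphism $1-\zeta$ consists of the origin and the points with $y=0$, which are all $K'$-rational. Descent by $1-\zeta$ \cite[X.4]{Silverman} shows that $A_\gamma(K')$ has rank $O(1+\omega(\fu))$.

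We view our points as points of bounded degree on~$A$. Their canonical heights are $O(\log T)$. Cut $A(\C)$ into $O(T^{2\eps})$ sets of diameter at most $T^{-\eps}$. If $p\ne p'$ lie in the same set, then $|x(p-p')|\gg T^\eps$, so $\hat h(p-p')\gg_\eps\log T$. A volume comparison in $A_\gamma(K')\otimes\R$ bounds the number of points in each set by $\exp(O_\eps(1+\omega(\fu)))\ll T^\eps$.
\end{proof}

\section{Behaviour of the defect}

Our goal in this section is to show that points of large defect contribute little to $N_C(Y)$.

\begin{definition}
A \emph{box} is a non-empty set of the form
$$
\{t\mid T\le H(t)<2T,\ \ U_{P,i}\le\Norm\fu_{P,i}<2U_{P,i}\text{ for all $P$ and }i=2,3\},
$$
where $T$ and the $U_{P,i}$ are powers of~$2$. We denote its cardinality by~$\NN$. We define $U_{P,1}$ by $U_{P,1}U_{P,2}^2U_{P,3}^3=T^{\deg P}$. For a set $B$ of stacky points, we write
$$
U_i=\prod_{P\in B}U_{P,i},\qquad D_B=U_2U_3^2.
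$$
If $B$ contains all stacky points, we write $D$ for~$D_B$.
\end{definition}

On a box we have $\Norm\fu_{P,1}\asymp U_{P,1}$ and $D(t)\asymp D$ by Lemma~\ref{lemma:defect}. We apply Lemma~\ref{lemma:lattice} with $\fq_P=1$ for $P\notin B$, and with $\fq_P=\fu_{P,2}^2\fu_{P,3}^3$, $\fu_{P,2}^2$ or $\fu_{P,3}^3$ for $P\in B$. Summing over the moduli gives
\begin{gather}
\NN\ll D_B^\eps(U_2U_3+T^2/D_B),\label{eq:L}\\
\NN\ll T^\eps(U_2+T^2/U_2),\qquad\NN\ll T^\eps(U_3+T^2/U_3^2).\label{eq:Li}
\end{gather}
Next we apply Corollary~\ref{cor:conic} and Lemma~\ref{lemma:genus-one}, taking for $\fu$ the part prime to~$\Sigma$ of $\prod_{P\in B}\fu_{P,1}\fu_{P,3}^3$ or of $\prod_{P\in B}\fu_{P,1}\fu_{P,2}^2$. This gives
\begin{align}
\NN&\ll T^\eps\bigl(U_1U_3+(TU_1)^{1/2}\bigr)&&\text{if }\deg B=3,\label{eq:C}\\
\NN&\ll T^\eps U_1U_3&&\text{if }\deg B=4,\label{eq:G2}\\
\NN&\ll T^\eps U_1U_2&&\text{if }\deg B\in\{3,4\}.\label{eq:G3}
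\end{align}

\begin{lemma}
\label{lemma:block}
Let $\deg B\le4$. Put $w(B)=1$ if $\deg B\le2$, or if $\deg B=3$ and $B$ consists of cusps. Otherwise put $w(B)=\frac12\deg B$. Then
$$
\NN\ll T^{2+\eps}D_B^{-1/w(B)}.
$$
\end{lemma}

\begin{proof}
If $\deg B\le2$, then $U_2U_3D_B\ll T^2$, and we use \eqref{eq:L}.

If $\deg B=3$ and $B$ consists of cusps, then $U_3=1$ and $(TU_1)^{1/2}=T^2/D_B$. For $U_2\le T$ we use \eqref{eq:L}. For $U_2>T$ we have $U_1<T$, and we use \eqref{eq:C}.

In the other cases, put $W=T^2D_B^{-2/\deg B}=(U_1U_2U_3)^{2/\deg B}$. If $\deg B=3$, then
\begin{equation}
\label{eq:secondary}
T^2/D_B=WD_B^{-1/3},\qquad(TU_1)^{1/2}=WU_2^{-1/3}U_3^{-1/6}\le WD_B^{-1/12}.
\end{equation}
The numbers $U_2U_3$, $U_1U_3$ and $U_1U_2$ have geometric mean~$W$, so one of \eqref{eq:L}, \eqref{eq:C} and \eqref{eq:G3} suffices.

Finally, let $\deg B=4$. If $U_2\le U_3^2$, then $T^2/U_3^2\le W$ and $\min\{U_3,U_1U_2\}\le W$, so we use \eqref{eq:Li} or \eqref{eq:G3}. If $U_2>U_3^2$, then $T^2/U_2\le W$ and $\min\{U_2,U_1U_3\}\le W$, so we use \eqref{eq:Li} or \eqref{eq:G2}.
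\end{proof}

\begin{tm}
\label{thm:tail}
Suppose that $\chi\ge3$, that $C$ has no $K$-rational elliptic point, and that one of the following holds:
\begin{enumerate}
\item[(a)] all stacky points are $K$-rational;
\item[(b)] all stacky points have degree at most~$4$, and $r+2k\ge4$, with $k$ as in Theorem~\ref{thm:intro};
\item[(c)] $(r,s_2,s_3)=(2,0,3)$.
\end{enumerate}
Then
\begin{equation}
\label{eq:tail}
\lim_{M\to\infty}\limsup_{Y\to\infty}\,Y^{-2/\chi}\,\#\{t\mid S(t)\le Y,\ D(t)>M\}=0.
\end{equation}
\end{tm}

\begin{proof}
We have to sum $\NN$ over boxes with $T^\chi\ll YD$ and $D\gg M$. For each~$D$ there are $(\log2D)^{O(1)}$ choices of the $U_{P,2}$ and $U_{P,3}$. Hence, for fixed $\eta>0$, the boxes satisfying
\begin{equation}
\label{eq:goal}
\NN\ll T^2D^{-2/\chi-\eta}
\end{equation}
contribute $O(Y^{2/\chi}M^{-\eta/2})$. Since $\chi\ge3$, the bound \eqref{eq:L} gives \eqref{eq:goal} when $D\le T$. We assume $D>T$ from now on.

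Put $Z=T^2/\NN\gg1$, so that Lemma~\ref{lemma:block} reads $D_B\ll T^\eps Z^{w(B)}$. To obtain \eqref{eq:goal}, it is enough to show that
\begin{equation}
\label{eq:w}
D\ll T^\eps Z^w\quad\text{for some fixed }w<\chi/2.
\end{equation}

\emph{Case} (a). All stacky points are cusps. If $s\le2$, we take $w=1$. If $s\ge3$, we multiply the bounds for all triples of cusps and obtain $w=s/3$. This is admissible because $\chi\ge\max\{3,s-1\}>2s/3$.

\emph{Case} (b). We partition the stacky points into the $k$ triples, single points of degree $2$, $3$ or~$4$, pairs of rational cusps, and at most one remaining rational cusp~$P_0$.

If $Z\ge T^{3/5}$, then $D_{P_0}\ll T^{1/2}\le Z^{5/6}$. Multiplying the bounds for all the parts gives \eqref{eq:w} with $w=(s-k)/2+1/3$. Indeed,
$$
\frac\chi2-w=\frac{r+2k}4-\frac56>0.
$$

If $Z<T^{3/5}$, then $\NN>T^{7/5}$. For any $B$ with $D_B\ll T^\eps Z^2$, the first term in \eqref{eq:L} is $O(T^{6/5+\eps})$, so that in fact $D_B\ll T^\eps Z$. By Lemma~\ref{lemma:block} this applies to each single point, and then it applies to unions by induction. Thus \eqref{eq:w} holds with $w=1$.

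\emph{Case} (c). Here $\chi=3$, and there is a single stacky point~$P$, of degree~$3$. We drop $P$ from the notation. Lemma~\ref{lemma:block} only gives $\NN\ll T^\eps W$, where $W=(U_1U_2U_3)^{2/3}\ll Y^{2/3}$, so we have to keep track of logarithms. We will show that the boxes with $D>T$ contribute $o(Y^{2/3})$.

The values of~$W$ lie in a geometric progression, and there are $O((\log Y)^2)$ boxes for each value. We may therefore assume $W>Y^{1/2}$, so that $\log T\asymp\log Y$. By \eqref{eq:G3} we may also assume $U_1U_2>W^{3/4}$, that is, $U_3<W^{3/4}$. Define
$$
\kappa_1=\frac{T^2}{U_3^2W}=\Bigl(\frac{U_2}{U_3}\Bigr)^{2/3},\qquad
\kappa_2=\frac{U_2U_3}W,\qquad\kappa_3=\frac{U_1U_3}W.
$$
These satisfy $\kappa_1^3\kappa_2^2\kappa_3^4=1$.

Let $\mathcal U$ be a set of moduli with norms in $[U_3,2U_3)$, and put $\vartheta=U_3^{-1}\sum_{\fu\in\mathcal U}6^{\omega(\fu)}$. We always have $\vartheta\ll(\log Y)^5$. We repeat the proofs of \eqref{eq:L}, \eqref{eq:Li} and \eqref{eq:C}, summing over $\fu_2$ and $\fu_1$ by means of \eqref{eq:mean}. In view of \eqref{eq:secondary} and $D>T\ge W^{1/2}$, the number of points in the box with $\fu_3\in\mathcal U$ is
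\begin{equation}
\label{eq:logs}
\ll W^{1-\eta}+\vartheta W\min\{\kappa_1,\kappa_2,\kappa_3\log Y\}
\end{equation}
for some absolute $\eta>0$.

It follows that the boxes with $\min_i\kappa_i\le(\log Y)^{-9}$ contribute $O(Y^{2/3}/\log Y)$. In the others, $\kappa_2\le(\log Y)^{32}$ and all ratios $U_i/U_j$ are bounded by a power of $\log Y$. So there are $O((\log\log Y)^2)$ such boxes for each~$W$, and they satisfy $W=T^{1+o(1)}$ and $D=T^{3/2+o(1)}$. It remains to prove $\NN\ll W(\log Y)^{-1/2}$ for each of them.

Put $z=(\log Y)^{40}$. First consider the points for which $\fu_3$ has a divisor~$\fe$ with $z<\Norm\fe\le T^{1/10}$. We apply Lemma~\ref{lemma:lattice} with the modulus $\fu_2^2(\fu_3/\fe)^3$, and sum over $\fu_2$ and the quotient $\fu_3/\fe$. The number of these points is
$$
\ll U_2U_3/z+T^{2+1/5}/D\ll W/\log Y.
$$
For all other points, $\fu_3$ is the product of a modulus of norm at most~$z$ and $O(1)$ primes of norm greater than $T^{1/10}$. By the prime ideal theorem, the set $\mathcal U$ of such moduli has $\vartheta\ll(\log z)^6/\log Y$. The minimum in \eqref{eq:logs} is at most $(\log Y)^{4/9}$, by the relation between the~$\kappa_i$. This gives the required bound.
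\end{proof}

When there is a rational elliptic point, the following cruder estimate will be enough.

\begin{lemma}
\label{lemma:crude}
Suppose $\chi\ge2$ and $s_3\ge1$. If $(r,s_2,s_3)=(0,1,2)$, suppose also that the elliptic points of~$C$ are $K$-rational. Then $N_C(Y)\ll Y^{23/8+\eps}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:defect}, only $(\log Y)^{O(1)}$ boxes occur, all with $T\ll Y^{12/d}$. If $d>8$, the bound $\NN\ll T^2$ suffices. Otherwise, since $r$ is even and there is at least one cusp, \eqref{eq:degree} shows that $(r,s_2,s_3)$ is one of
$$
(2,0,2),\quad(0,2,2),\quad(0,1,3),\quad(0,2,1),\quad(0,1,2).
$$
Lemma~\ref{lemma:block} gives $\NN\ll T^\eps(T^{s-\chi}Y)^{2/s}$. In the first four cases the resulting exponents of~$Y$ are $1$, $5/4$, $3/2$ and $8/3$.

In the last case, let $B$ consist of the two elliptic points and let $P_0$ be the cusp. Put $J=U_{P_0,1}^{1/2}U_1^{2/3}U_2^{1/3}$. Then $T^{1/6}J=T^2/D\ll Y$, and Lemma~\ref{lemma:block} gives
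\begin{equation}
\label{eq:first}
\NN\ll T^{2+\eps}/D_B\ll T^{2/3+\eps}J\ll Y^{4+\eps}J^{-3}.
\end{equation}

For a second bound, take the coordinate $\xi$ on~$C$ with $B=\{0,\infty\}$ and $P_0=1$. There are $O(U_{P_0,1}U_1U_2)$ possibilities for $\fu_{P_0,1}$ and the class of $\xi(t)$ modulo cubes. Fix them, let $\xi_0$ represent the class, and put $L=K[\theta]/(\theta^3-\xi_0)$. The discriminant of~$L$ over~$\Q$ is $O((U_1U_2)^2)$, so its class number is $O(T^\eps U_1U_2)$.

Write $\xi(t)=\tau^3$ with $\tau\in K^\times\theta$, and put $\lambda=\tau-\tau^2$. Then $\Tr\lambda=0$ and $H(\lambda)\asymp T^{1/3}$, and $\lambda$ up to scalars determines~$t$. Outside a fixed set of $O(1+\log T/\log\log 3T)$ places, $L$ is unramified and the valuations of the three $\lambda_i$ are either all equal or all even. At those places $\Norm_{L/K}(\lambda)\lambda$ has even valuations, so it lies in one of $O(T^\eps U_1U_2)$ classes modulo squares. Lemma~\ref{lemma:conic} with $\fu=1$ gives $O(T^{1/6})$ points for each class. Hence
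$$
\NN\ll T^{1/6+\eps}U_{P_0,1}(U_1U_2)^2\ll T^{1/6+\eps}J^6\ll Y^{1+\eps}J^5.
$$
We conclude by taking the geometric mean of this bound and \eqref{eq:first}, with weights $3/8$ and $5/8$.
\end{proof}

\section{The boundary case}

We recall the distribution of points on~$\P^1$. By Schanuel's theorem \cite{Schanuel}, the number of points of height at most~$T$ is asymptotic to $C_KT^2$ for a constant $C_K>0$. His lattice point count, applied to cosets modulo an ideal~$\fq$, has an error term that saves a power of~$T$ and is polynomial in $\Norm\fq$. So each class in $\P^1(\OO_K/\fq)$ contains
\begin{equation}
\label{eq:classes}
(C_K+o(1))\,T^2/\#\P^1(\OO_K/\fq)
\end{equation}
of these points, uniformly for $\Norm\fq$ up to a small power of~$T$.

\begin{tm}
\label{thm:boundary}
Suppose that $\chi=2$, and that $s\le2$ or $s_2=3$. Put $b=\sum_P(e_P-1)$. Then
$$
N_C(Y)\asymp Y(\log Y)^b.
$$
\end{tm}

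\begin{proof}
Note that $s\le3$. Consider tuples $\bu=(\fu_{P,i})_{P,\,2\le i\le e_P}$ of $b$ moduli. Write $|\bu|=\prod\Norm\fu_{P,i}$ and $\rho(\bu)=\prod\rho_P(\fu_{P,i})$, and let $\fq_P=\fu_{P,2}^2\fu_{P,3}^3$ and $\fq=\prod_P\fq_P$. A point with tuple~$\bu$ has $D(t)\asymp\Norm\fq/|\bu|$.

\emph{Lower bound.} Fix a large $z$ and a small $\eta>0$. Let $\mathcal T$ be the set of tuples with $|\bu|\le Y^\eta$ whose product is squarefree and involves only places with $q_v>z$. For $\bu\in\mathcal T$, put $T^2=c_0Y\Norm\fq/|\bu|$, where $c_0$ is a small constant. Every $t$ with $H(t)\le T$ and $\fq_P\mid\fn_P(t)$ for all~$P$ has $S(t)\le Y$.

We count these points by \eqref{eq:classes}. Using Lemma~\ref{lemma:lattice}, we discard those for which some $\fn_P(t)$ is divisible by $v\fq_P$ with $v\mid\fq_P$, or by $v^2$ with $v\nmid\fq$ and $z<q_v\ll T^{3/2}$. For large~$Y$, at least
$$
\frac{c_0Y\rho(\bu)}{|\bu|}\biggl(\frac{C_K}2-O\Bigl(\frac1z+\sum_{v\mid\fq}\frac1{q_v}\Bigr)\biggr)
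$$
points remain, and each of them determines~$\bu$. The tuples with $v\mid\fq$ make up a proportion $O(1/q_v)$ of the sum $\sum_{\mathcal T}\rho(\bu)/|\bu|$, so the error term is $O(1/z)$ on average. That sum is $\gg(\log Y)^b$, because $\#P(K_v)$ has mean~$1$ over the primes. This proves the lower bound.

\emph{Upper bound.} By Lemma~\ref{lemma:lattice}, the number of points with tuple $\bu$ and $S(t)\le Y$ is $O(\rho(\bu)(1+Y/|\bu|))$. By \eqref{eq:mean}, the tuples with $|\bu|\ll Y$ contribute $O(Y(\log Y)^b)$. If $s\le2$, then $\Norm\fq\ll H(t)^2$, which forces $|\bu|\ll Y$, and we are done.

Now let $s_2=3$, let $B$ be the set of all stacky points, and suppose $|\bu|>Y$. Let $\fu$ be the squarefree part of $\fn_B(t)$ outside~$\Sigma$. Lemma~\ref{lemma:defect} gives
$$
S(t)^3\asymp(\Norm\fu)^2|\bu|,\qquad S(t)^2\asymp H(t)\Norm\fu.
$$
Thus $\Norm\fu\ll Y$ and $H(t)\ll Y^2/\Norm\fu$. In the notation of the proof of Corollary~\ref{cor:conic}, we define the \emph{type} of~$t$ to consist of $\fu$, the indices, the class~$\gamma$ and the branches. By Lemma~\ref{lemma:conic}, each type contributes $O(Y/\Norm\fu)$ points. The theorem therefore follows from the next lemma.
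\end{proof}

\begin{lemma}
In the above situation, the number of types that occur with $U\le\Norm\fu<2U$ is $O(U(\log2U)^{b-1})$.
\end{lemma}

\begin{proof}
We attach a point of small height to each type. After enlarging $\Sigma$ at the outset, we may assume that $R[\theta]$ is a principal ideal ring. We can then choose $\gamma\in R[\theta]$ with norm generating~$\fu$. Let $\lambda(t)=\gamma(\sigma^*)^2$ come from a point of the given type.

Let $\Lambda$ be the set of $\sigma\in R[\theta]$ such that, for every $v\mid\fu$, the pair $(\sigma_i)_{i\ne i(v)}$ is proportional to $(\sigma_i^*)_{i\ne i(v)}$ modulo~$v$. This lattice has index $\Norm\fu$, and $Q$ vanishes on it modulo~$\fu$. The discriminant of~$Q$ on~$\Lambda$ generates~$\fu^3$. Hence $Q$ is a generator of~$\fu$ times an isotropic unimodular form. As $R$ is a principal ideal domain containing $1/2$, there are a basis of~$\Lambda$ and a generator $u$ of~$\fu$ such that $Q=u(X_1^2-X_0X_2)$.

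Put $\sigma(w)=(w_0^2,w_0w_1,w_1^2)$. For $v\in\Sigma$ we can write $\sigma(w)=a_v\sigma_v(g_vw)$ with $a_v\in K_v^\times$ and $g_v\in\GL_2(K_v)$, and \eqref{eq:param} gives $|a_v\det g_v|_v^2\asymp|u|_v$. By Minkowski's theorem, there is a non-zero $w\in R^2$ with $\prod_{v\in\Sigma}\|g_vw\|_v^2\ll\prod_{v\in\Sigma}|\det g_v|_v$. The vector $x$ attached to $\sigma(w)$ then satisfies $\prod_{v\in\Sigma}\|x\|_v^2\ll U$.

Let $\fg$ be the product of those $v\mid\fu$ at which $x$ does not have the prescribed branch. Since $\sigma(w)\in\Lambda$, we have $\|x\|_v\le1$ for $v\notin\Sigma$ and $\|x\|_v\le1/q_v$ for $v\mid\fg$. So $\gamma\sigma(w)^2$ defines a point $t_0\in C(K)$ with
$$
H(t_0)\ll U/(\Norm\fg)^2.
$$

Suppose first that $t_0$ is not stacky. At each $v\notin\Sigma$, at most one conjugate of~$\gamma$ has odd valuation, and the same holds for $\lambda(t_0)$. It follows that $t_0$ has the same $\fu$ and the same indices as~$t$. Hence $(t_0,\fg)$ determines the type up to $O(1)$ choices. If $H(t_0)\asymp T$, then the tuple $\bu$ of~$t_0$ satisfies $|\bu|\asymp(T^3/U)^{1/2}$, so $|\bu|^2\Norm\fg\ll T^2$. By Lemma~\ref{lemma:lattice} and \eqref{eq:mean}, the number of such~$t_0$ for given~$\fg$ is
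$$
\ll\frac{\rho_B(\fg)}{\Norm\fg}(TU)^{1/2}(\log2U)^{b-1}.
$$
Summing over powers of two $T\ll U/(\Norm\fg)^2$, and then over~$\fg$, gives the stated bound.

Suppose next that $t_0$ is stacky. It is then a rational cusp, so $b\ge2$. One conjugate of $\sigma(w)$ vanishes, and the other two conjugates of~$\gamma$ have valuations of equal parity outside~$\Sigma$. Thus all the indices $i(v)$ are determined by~$t_0$. The number of such types is $\ll\sum_{\Norm\fu<2U}2^{\omega(\fu)}\ll U\log2U$.
\end{proof}

\section{Points of bounded size on modular curves}
\label{sec:modular}

We use two further known results. Let $\nu_v$ be the probability measure on $\P^1(K_v)$ induced by Haar measure on the unit ball of~$K_v^2$. First, the points of height at most~$T$ become equidistributed in $\prod_v\P^1(K_v)$ with respect to $\nu=\prod_v\nu_v$ \cite[\S6.2]{Peyre}. Second, a thin subset of $\P^1(K)$ contains $o(T^2)$ of these points \cite[Chapter~13]{Serre}.

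For a non-cuspidal $t\in C(K)$ with $j(t)\ne0,1728$, let $m(t)$ be the number of $K$-points $t'$, on all components, with $E_{t'}\cong E_t$. This is half the number of $G$-level structures on~$E_t$ defined over~$K$. These structures are the $K$-points in the fibre at~$t$ of a finite \'etale cover. So $m(t)$ is bounded, and outside a thin set it equals a positive integer $m_C$, namely half the number of sections of that cover.

\begin{tm}
\label{thm:final}
Suppose that $\chi\ge3$, that $X_G$ has no $K$-rational elliptic point, that there is a rational component, and that \eqref{eq:tail} holds for every rational component. Then $N_{G,K}(X)\sim cX^{1/(6\chi)}$, where
$$
c=C_K\sum_C\frac1{m_C}\prod_v\int_{C(K_v)}\phi_v^{-2/\chi}\,d\nu_v
$$
and $C$ runs over the rational components.
\end{tm}

\begin{proof}
Fix $C$. By the description of $\phi_v$ in the proof of Lemma~\ref{lemma:defect}, each integral is finite and positive, and for $v\notin\Sigma$ it is $1+O(q_v^{-4/3})$. So the product converges to a positive number~$I_C$.

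For $M\ge1$, choose increasing finite sets $\Sigma_M\supseteq\Sigma$, exhausting all places, such that $D(t)\le M$ implies $\phi_v(t)=1$ for $v\notin\Sigma_M$. The function
$$
D_M=\min\Bigl\{M,\prod_{v\in\Sigma_M}\phi_v^{-1}\Bigr\}
$$
is positive and continuous on $\prod_vC(K_v)$. Cutting this space into sets with boundary of measure zero on which $D_M$ is almost constant, we deduce from equidistribution that
$$
\#\{t\mid H(t)^\chi\le YD_M(t)\}\sim C_KY^{2/\chi}\int D_M^{2/\chi}\,d\nu.
$$
Removing a thin set does not change this formula. We have $D_M(t)\le D(t)$, with equality if $D(t)\le M$. By \eqref{eq:tail} and monotone convergence, $N_C(Y)\sim C_KI_CY^{2/\chi}$, and thin sets contribute $o(Y^{2/\chi})$.

As there is no rational elliptic point, only finitely many curves with $j\in\{0,1728\}$ are counted by $N_{G,K}$. Hence
\begin{equation}
\label{eq:sum}
N_{G,K}(X)=\sum_C\ \sum_{S(t)\le X^{1/12}}\frac1{m(t)}+O(1),
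\end{equation}
and the theorem follows.
\end{proof}

\begin{lemma}
\label{lemma:j0}
If $\chi\ge2$ and $X_G$ has a $K$-rational elliptic point, then $N_{G,K}(X)\sim cX^{1/4}$ for some $c>0$.
\end{lemma}

\begin{proof}
We first check that Lemma~\ref{lemma:crude} applies to every rational component. If $(r,s_2,s_3)=(0,1,2)$, then $d=2$. In that case $\pm G$ contains the common kernel of the determinant and the sign character of $\GL_2(\Z/2\Z)$, so $\pm G$ is normal. All components are then isomorphic over the $j$-line, and on each of them both elliptic points are rational. Thus in all cases the non-elliptic points contribute $o(X^{1/4})$.

Over a rational elliptic point there is a $K$-point of the stack. Indeed, the universal curve acquires good reduction on adjoining a cube root of a local parameter, and the level structure extends. This $K$-point has automorphism group~$\mu_3$, and the other $K$-points over the same elliptic point are its twists. So the curves obtained have $c_4=0$ and $c_6=\beta y^2$, where $\beta$ is fixed and $y$ runs over $K^\times/K^{\times3}$. Two such families are equal or disjoint.

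The classes $y$ map, with fibres of constant size, onto the cube-free ideals $\mathfrak y$ of~$\OO_K$ whose ideal class is a cube. For the curve attached to~$y$, the quotient $S_K(E)^{12}/(\Norm\mathfrak y)^4$ depends only on the exponents of~$\mathfrak y$ at the primes where $\beta$ is not a unit. Cube-free ideals in a given class with finitely many prescribed exponents have positive density. Each family therefore contributes a positive multiple of $X^{1/4}$ asymptotically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lemma:j0}, we may assume that there is no $K$-rational elliptic point.

Suppose $n$ is odd. An irregular cusp would give an element $-g\in G$ with $g^n=I$, and hence $-I\in G$. So $s_2=0$. By the classification of Cummins and Pauli \cite{CP}, the congruence subgroups of $\PSL_2(\Z)$ of genus~$0$ and odd level that have elliptic points of order~$3$ but none of order~$2$ are those labelled $3B^0$, $5F^0$, $7B^0$, $9C^0$, $9J^0$ and $13B^0$. For these,
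$$
(r,s_3)=(2,1),\ (4,2),\ (2,2),\ (2,3),\ (6,3),\ (4,4),
$$
respectively. Consequently, if $\chi\ge3$, then either $s=0$, or $r\ge4$ and $s\le4$, or $(r,s_2,s_3)=(2,0,3)$.

Thus, for $\chi\ge3$, each of (i)--(iii) implies that Theorem~\ref{thm:tail} applies to every rational component. We conclude by Theorem~\ref{thm:final}.

If $\chi=2$, then $r/2+s=3$. Condition (i) gives $s_3=0$, and conditions (ii) and (iii) give $r\ge2$. In all cases $s\le2$ or $s_2=3$. We conclude by Theorem~\ref{thm:boundary} and \eqref{eq:sum}, which also holds for $\chi=2$.
\end{proof}

\section{Examples}

Let $G_1(m)$ and $G(m,n)$ be the groups of \cite[\S8]{BN}, corresponding to the torsion subgroups $\Z/m\Z$ and $\Z/m\Z\times\Z/n\Z$. For a group~$G$, pulled back to even level if necessary, put
$$
G^\Delta=\{\sgn(g\bmod2)\,g\mid g\in G\}.
$$
A curve admits a $G^\Delta$-level structure if and only if its quadratic twist by its own discriminant admits a $G$-level structure. The universal curve is twisted in the same way. So if $X_G$ has no stacky points, the stacky points of $X_{G^\Delta}$ are the cusps of odd width.

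For a prime $p\equiv1\pmod3$, let $G_3(p)$ be the group of matrices that preserve a line and act on it by a cube root of unity. Table~\ref{table} gives the result of Theorem~\ref{thm:intro} for some of these groups. In each case the determinant is surjective, and none of the groups satisfies the hypotheses of \cite[Theorem~1.1]{BN}.

\begin{table}[ht]
\begin{tabular}{|cccccc|}
\hline
$G$ & $(r,s_2,s_3)$ & degrees & $\chi$ & fields $K$ & growth rate\\
\hline
$G_1(5)^\Delta$ & $(0,4,0)$ & $1,1,2$ & $3$ & $\sqrt5\in K$ & $X^{1/18}$\\
$G_1(6)^\Delta$ & $(2,2,0)$ & $1,1$ & $2$ & all & $X^{1/6}(\log X)^2$\\
$G_1(7)^\Delta$ & $(0,6,0)$ & $1,1,1,3$ & $5$ & all & $X^{1/30}$\\
$G_1(8)^\Delta$ & $(4,2,0)$ & $2$ & $3$ & all & $X^{1/18}$\\
$G_1(9)^\Delta$ & $(0,8,0)$ & $1,1,1,2,3$ & $7$ & all & $X^{1/42}$\\
$G_1(10)^\Delta$ & $(4,4,0)$ & $1,1,2$ & $5$ & all & $X^{1/30}$\\
$G_1(12)^\Delta$ & $(6,4,0)$ & $2,2$ & $6$ & all & $X^{1/36}$\\
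$G(5,5)^\Delta$ & $(0,12,0)$ & $1,1,2,4,4$ & $11$ & $\sqrt5\in K$ & $X^{1/66}$\\
\hline
$G_3(7)$ & $(2,0,2)$ & $2$ & $2$ & $\sqrt{-3}\notin K$ & $X^{1/6}(\log X)^2$\\
$G_3(13)$ & $(4,0,4)$ & $4$ & $5$ & $\sqrt{-3}\notin K$ & $X^{1/30}$\\
\hline
\end{tabular}
\medskip
\caption{Some cases of Theorem~\ref{thm:intro}. The third column lists the degrees of the stacky points over~$\Q$.}
\label{table}
\end{table}

\section{Future work}
\label{sec:future}

One expects Theorem~\ref{thm:intro} to hold without the conditions (i)--(iii), and we have not proved this. The lower bound $N_{G,K}(X)\gg X^{1/(6\chi)}$ holds whenever there is a rational component, since $S(t)\ll H(t)^\chi$. The following example shows what the upper bound involves.

The modular $\lambda$-function is $16$ times the eighth power of an eta quotient, so $\lambda=-t^8$ for a modular function~$t$ of some level $n$ divisible by~$4$. Let $G$ be the image of Galois on the $n$-torsion of
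$$
(1+t^8)y^2=x(x-1)(x+t^8)
$$
over $\Q(t)$. Then $-I\notin G$, the coarse space of $X_G$ is the $t$-line, $(r,s_2,s_3)=(2,8,0)$ and $\chi=8$. If $m^2\mid a^8+b^8$, then $S(a:b)\ll H(a:b)^8/m$. So the expected bound $N_{G,\Q}(X)\ll X^{1/48}$ would imply that only $O(T^2M^{-1/4})$ coprime pairs with $|a|,|b|\le T$ have $m^2\mid a^8+b^8$ for some $m\ge M$. This is a squarefree sieve with a substantial power saving for an irreducible form of degree~$8$, whereas the theorem of Greaves \cite{Greaves} stops at degree~$6$.

The case of two regular cusps should be more accessible. Suppose that $r=2$ and that the stacky points can be partitioned into sets of degree $2$, $3$ or~$4$. Then Lemma~\ref{lemma:block} already gives $N_C(Y)=Y^{2/\chi+o(1)}$, and it would be interesting to obtain the exact order of magnitude.

\end{document}
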